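# Which curves are graph uncertainty curves?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agaskar and Lu proved that the uncertainty curve of a rooted graph is convex and is traced by lowest eigenvectors of a matrix pencil. We prove that its trade-off branch also satisfies an explicit second-order differential inequality that does not depend on the graph. For graph spreads at least 1, this inequality and the elementary constraints characterize the limits of uncertainty curves exactly. For a root of eccentricity $R$, we reduce the number of eigenvalue evaluations needed to approximate the whole curve within $\varepsilon$ from $O(R/\sqrt\varepsilon)$ to $O(\sqrt{(\log R)/\varepsilon})$, and prove a matching lower bound. Finally, we disprove the conjecture of Agaskar and Lu that heat kernels are always nearly optimal. The worst-case loss on graphs with $M$ edges is $M^{2/3+o(1)}$.

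## 1. Setting and previous results

Let $G$ be a connected simple graph with $N\ge3$ vertices, $M$ edges and a root $o$. Let $d(v)$ be the geodesic distance from $o$, and let $R=\max_v d(v)$. Write $D$ for the degree matrix and $A$ for the normalized adjacency matrix, so $A_{uv}=(\deg u\deg v)^{-1/2}$ when $u\sim v$. Put $L=I-A$ and $V=\operatorname{diag}(d(v)^2)$. The spectral spread and graph spread of a signal $x\neq0$ are

$$s(x)=\frac{\langle x,Lx\rangle}{\|x\|^2},\qquad g(x)=\frac{\langle x,Vx\rangle}{\|x\|^2}.$$

The pairs $(s(x),g(x))$ form the feasibility region $\mathcal D_G$. Its lower boundary is the *uncertainty curve* $\gamma$, and signals on it are *extremal*. Since the impulse $\delta_o$ has spreads $(1,0)$, the trade-off between the spreads takes place on $0\le s\le1$. Put $g_*=\gamma(0)$.

Agaskar and Lu [1] proved the following.

1. The region $\mathcal D_G\subset[0,2]\times[0,R^2]$ is compact and convex. A signal with $0<s(x)<\lambda_{\max}(L)$ is extremal if and only if it is a lowest eigenvector of $V-\alpha L$ for some $\alpha$. Such an eigenvector gives a point of $\gamma$ with a supporting line of slope $\alpha$.
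2. Rote's sandwich algorithm [2] approximates $\gamma$ within Hausdorff distance $\varepsilon$ using $\max\{4,\,2+3\sqrt{W/\varepsilon}\}$ eigenvalue evaluations, where $W=(\lambda_{\max}^2+R^4)^{1/2}$. This bound exceeds $3R/\sqrt\varepsilon$.
3. For the heat kernel $p_t=e^{-tL}\delta_o$, the spread $s(p_t)$ decreases strictly from 1 to 0. So $\eta(s(p_t))=g(p_t)$ defines a *diffusion curve* $\eta\ge\gamma$ on $(0,1]$. The two curves agree to second order at $s=1$. They coincide for complete graphs and for stars rooted at the centre.

They conjectured that "diffusion kernels on arbitrary graphs will always be close to optimal in graph and spectral localizations."

Pasdeloup, Gripon, Mercier and Pastor [3] later gave symmetry reductions for the extremals. Koprowski [4] carried the eigenvector characterization over to another pair of operators. Erb [5] placed it in a numerical-range framework for general space and frequency filters. The volume-sensitive approximation theorem of Arya and Mount [6] implies that an approximating polygon with $O(\sqrt{R/\varepsilon})$ edges exists.

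I know of no earlier characterization of the curves that occur, no lower bound on the cost of computing them, and no resolution of the conjecture.

## 2. New results

We describe the trade-off branch by its *profile*

$$F_G(\xi)=\max\{1-s(x): g(x)\le\xi\},\qquad \xi\ge0.$$

Section 3 shows that $\gamma(1-F_G(\xi))=\xi$ on $[0,g_*]$ and that $F_G=1$ on $[g_*,\infty)$. Below, $c$ and $C$ denote positive absolute constants.

**Theorem 1 (universal curvature bound).**

(a) For $0<s<1$, the extremal signal is unique up to scaling and can be taken strictly positive. On this interval $\gamma$ is real-analytic, with $\gamma'<0<\gamma''$.

(b) Let $k\ge0$ be an integer, $k^2<\xi<(k+1)^2$ and $\xi\ne g_*$. Put $a=\xi-k^2$ and $b=(k+1)^2-\xi$. Then $F=F_G$ satisfies

$$0\le -F''(\xi)\le\frac{2k+1}{2ab}\min\left\{\frac{F(\xi)-aF'(\xi)}{a},\ \frac{F(\xi)+bF'(\xi)}{b}\right\}.\tag{1}$$

Part (a) is a direct application of Perron–Frobenius theory. The substance is the upper bound in (1), which the star attains with $F(\xi)=2\sqrt{\xi(1-\xi)}$ for $\xi<1/2$.

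Our main theorem is a converse. To allow nonsmooth limits, define

$$\Phi_k(u,v)=(u^2+v^2)\,F\!\left(\frac{k^2u^2+(k+1)^2v^2}{u^2+v^2}\right),\qquad u,v>0.$$

Call a continuous function $F:[1,R^2]\to[0,1]$ *admissible* if it has the following two properties.

* **(A1)** $F(R^2)=1$, and the extension of $F$ by $F(\xi)=\xi F(1)$ on $[0,1]$ is concave and nondecreasing.
* **(A2)** For $1\le k<R$, the function $\Phi_k$ is convex in each variable separately.

For $C^2$ functions, (A2) is exactly the upper bound in (1).

**Theorem 2 (characterization).** Fix $R\ge2$. A function on $[1,R^2]$ is a uniform limit of profiles of simple unweighted graphs with root eccentricity $R$ if and only if it is admissible.

The converse concerns the trade-off branch at graph spreads at least 1. No converse is claimed for $\xi<1$.

For the next theorem, an *evaluation* returns a point of $\gamma$ with a supporting line of prescribed slope. As in [1], the two endpoints count as evaluations, with slopes $\pm\infty$. A *$\delta$-accurate evaluation* takes a unit vector $\nu\in\mathbb R^2$ and returns an arbitrary point $z$ with

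$$\operatorname{dist}(z,\mathcal D_G)\le\delta,\qquad \nu\cdot z\le\min_{z'\in\mathcal D_G}\nu\cdot z'+\delta.$$

**Theorem 3 (optimal complexity).**

(a) The whole curve $\gamma$, including $s>1$, can be enclosed between two polygonal curves at Hausdorff distance at most $\varepsilon$ using at most

$$7+\frac{3\,(2+\sqrt{2\ln R})}{\sqrt\varepsilon}$$

evaluations.

(b) Let $R\ge2$ and $0<\varepsilon\le c/\ln R$. For some graph of root eccentricity $R$, every polygonal curve within Hausdorff distance $\varepsilon$ of $\gamma$ has at least $c\sqrt{(\ln R)/\varepsilon}$ edges.

(c) Take $R,\varepsilon$ as in (b) and any $\delta>0$. Suppose a deterministic algorithm knows $R$, sees $G$ only through $\delta$-accurate evaluations, and always outputs a set within Hausdorff distance $\varepsilon$ of $\gamma$. Then it makes at least $c\sqrt{(\ln R)/\varepsilon}$ evaluations in the worst case.

The diffusion conjecture was stated informally. We refute even a lenient version, in which a heat kernel counts as suboptimal only if one signal beats it in both spreads. Define

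$$\rho(G)=\sup\{K\ge1:\ s(y)\le s(p_t)/K\ \text{ and }\ g(y)\le g(p_t)/K\ \text{ for some }t>0,\ y\ne0\}.$$

**Theorem 4 (the diffusion conjecture is false).**

(a) We have $\eta=\gamma$ on $(0,1]$ if and only if $o$ is adjacent to every other vertex and $G-o$ is regular.

(b) Every graph satisfies $\rho(G)\le CM^{2/3}\ln M$, and hence $\rho(G)\le CN^{4/3}\ln N$.

(c) There are arbitrarily large trees with $\rho\ge cM^{2/3}$, graphs with $\rho\ge cN^{4/3}$, and trees of maximum degree 3 with $\rho\ge cN^{2/3}/\ln^2N$. In each family, $\sup_{0<s<1}\eta(s)/\gamma(s)$ obeys the same lower bound.

(d) For every $R\ge2$ and $0<\delta<1$, some graph of root eccentricity $R$ has $\gamma(s)\le1$ and $\eta(s)\ge(1-s-\delta)R^2$ for all $s\in[\delta,1]$.

Thus the exponents $2/3$ and $4/3$ for $\rho$ are sharp.

## 3. Proof of Theorem 1

### Part (a)

The matrix $A-\kappa V$ is irreducible and has nonnegative off-diagonal entries. By Perron–Frobenius, its largest eigenvalue $\Lambda(\kappa)$ is simple and has a positive unit eigenvector $\phi_\kappa$. Both are analytic in $\kappa$. Perturbation theory for a simple eigenvalue gives

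$$\Lambda'=-g(\phi_\kappa),\qquad \Lambda''=2\langle y,(\Lambda-A+\kappa V)^{-1}y\rangle,\qquad y=(V-g(\phi_\kappa))\phi_\kappa,$$

where the inverse is taken on $\phi_\kappa^\perp$. Since $\phi_\kappa>0$ and $V$ is not scalar, $y\ne0$. Hence $\Lambda''>0$.

Testing with $\delta_o$ gives $0\le\Lambda\le1-\kappa g(\phi_\kappa)$. So $\phi_\kappa\to\delta_o$ as $\kappa\to\infty$. It follows that $\kappa\mapsto\xi=g(\phi_\kappa)$ is a decreasing analytic diffeomorphism from $[0,\infty)$ onto $(0,g_*]$.

For every signal $x$,

$$1-s(x)\le\Lambda(\kappa)+\kappa g(x),$$

with equality only for multiples of $\phi_\kappa$. Therefore, for $\kappa>0$, the vector $\phi_\kappa$ is the unique extremal at its spectral spread, and

$$F(\xi)=\Lambda(\kappa)+\kappa\xi,\qquad F'(\xi)=\kappa,\qquad F''(\xi)=-1/\Lambda''(\kappa)<0.$$

Thus $F$ maps $[0,g_*]$ increasingly onto $[0,1]$, and $\gamma(1-F(\xi))=\xi$. This proves (a). Since $F'(g_*)=0$, the profile is also concave on $[0,\infty)$ and $C^1$ on $(0,\infty)$.

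### Part (b)

The case $\xi>g_*$ is trivial. Otherwise let $x=\phi_\kappa$ with $g(x)=\xi$, and put

$$t_-=F-aF'=\Lambda+\kappa k^2\ge0,\qquad t_+=F+bF'=\Lambda+\kappa(k+1)^2\ge0.$$

Let $S=\{v:d(v)\ge k+1\}$ and $q=\sum_{v\in S}x_v^2$. Because $g(x)=\xi$, we can define

$$E=\sum_{v\in S}(d(v)^2-\xi)x_v^2=\sum_{v\notin S}(\xi-d(v)^2)x_v^2.$$

The two expressions give $E\ge bq$ and $E\ge a(1-q)$. Consequently

$$E\ge \frac{ab}{a+b}=\frac{ab}{2k+1}.\tag{2}$$

Let $m=\sum_{u\notin S,\,v\in S}A_{uv}x_ux_v$. Every edge in this sum joins distance $k$ to distance $k+1$. Since $x>0$ and $Ax=(\Lambda+\kappa V)x$,

$$m\le\sum_{d(u)=k}x_u(Ax)_u\le t_-(1-q)\le \frac{t_-E}{a},\qquad\text{and likewise}\qquad m\le t_+q\le\frac{t_+E}{b}.\tag{3}$$

Now perturb $x$ to $x^\tau=x+\tau\mathbf 1_Sx$. The matrix $Q=\Lambda+\kappa V-A$ annihilates $x$, so

$$\langle x^\tau,Qx^\tau\rangle=-\tau^2\langle\mathbf 1_Sx,Q\mathbf 1_{S^c}x\rangle=\tau^2m.$$

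This is the usual ground-state identity. Also $g(x^\tau)=\xi+2E\tau+O(\tau^2)$. By the definition of $F$,

$$\Lambda+\kappa g(x^\tau)-F(g(x^\tau))\le\frac{\tau^2m}{\|x^\tau\|^2}.$$

The left side equals $-2F''(\xi)E^2\tau^2+o(\tau^2)$. Hence $-F''(\xi)\le m/(2E^2)$. Substituting (3) and then (2) proves (1). ∎

## 4. Proof of Theorem 2

### Necessity

Let $\xi$ be the argument of $F$ in $\Phi_k(u,v)$, so that $v^2/(u^2+v^2)=a/(a+b)$. Differentiation gives

$$\partial_u\Phi_k=2u(F-aF'),\qquad \partial_v\Phi_k=2v(F+bF'),\tag{4}$$

$$\tfrac12\partial_u^2\Phi_k=F-aF'+\frac{2a^2b}{a+b}F'',\qquad \tfrac12\partial_v^2\Phi_k=F+bF'+\frac{2ab^2}{a+b}F''.$$

So the upper bound in (1) says that both second derivatives are nonnegative. The profile $F_G$ is $C^1$ on $(0,\infty)$ and $C^2$ away from $g_*$, so it satisfies (A2). It satisfies (A1) because replacing a concave function by its chord on $[0,1]$ preserves concavity. Both conditions pass to uniform limits.

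### Sufficiency

We prove a stronger statement, which is used again in Section 5.

**Proposition 5.** Let $F$ be admissible and extended as in (A1). There is a sequence of graphs of root eccentricity $R$ for which $F_G\to F$ uniformly on $[0,R^2]$, and $\mathcal D_G$ converges in Hausdorff distance to

$$\mathcal K_F=\{(s,\xi):0\le\xi\le R^2,\ |1-s|\le F(\xi)\}.$$

We first touch $F$ from below by quadratic forms on two adjacent distance levels. We then build a graph in which finitely many of these forms act almost independently.

**Step 1: supporting forms.** Fix $\xi\in(k^2,(k+1)^2)$ with $1\le k<R$. Let $(u_0,v_0)$ be the positive unit vector with $k^2u_0^2+(k+1)^2v_0^2=\xi$. We claim that some symmetric, entrywise nonnegative $2\times2$ matrix $B_\xi$ satisfies

$$\langle y,B_\xi y\rangle\le\Phi_k(y)\quad\text{for all }y\in[0,\infty)^2,\qquad\text{with equality at }(u_0,v_0).\tag{5}$$

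Here $\Phi_k$ is extended to the closed quadrant by continuity.

Formula (4) holds for one-sided derivatives. Convexity in $v$ therefore gives $F'_-(\xi)\le F'_+(\xi)$, and concavity of $F$ gives the reverse. So $F$ is differentiable at $\xi$. The numbers $t_-=F-aF'$ and $t_+=F+bF'$ are nonnegative, because the tangent line lies above $F\ge0$. Also

$$\Phi_k(u_0,v_0)=u_0^2t_-+v_0^2t_+.$$

Suppose that $u_0^2t_-\ge v_0^2t_+$. By convexity in $v$ and (4),

$$\Phi_k(u_0,v)\ge u_0^2t_--v_0^2t_++2v_0t_+v.$$

Since $\Phi_k$ is homogeneous of degree two,

$$\Phi_k(u,v)\ge\frac{u_0^2t_--v_0^2t_+}{u_0^2}\,u^2+\frac{2v_0t_+}{u_0}\,uv.$$

The coefficients are nonnegative and equality holds at $(u_0,v_0)$. If instead $u_0^2t_-<v_0^2t_+$, exchange the roles of $u$ and $v$. This proves (5). Since $F\le1$, we also have $\|B_\xi\|\le1$.

**Step 2: simple graphs from integer weights.** Take finitely many indices $i$ with levels $h(i)\in\{1,\dots,R\}$, and symmetric nonnegative integer weights $w_{ij}$. Assume that $w_{ij}=0$ when $|h(i)-h(j)|>1$. Assume also that each index of level $h\ge2$ has positive weight to some index of level $h-1$.

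Choose $n>\max w_{ij}$ and replace $i$ by the cell $C_i=\{i\}\times\mathbb Z_n\times\{+,-\}$. Join $(i,r,+)$ to $(j,r',-)$ when $r'-r\in\{1,\dots,w_{ij}\}$. Add a root $o$ joined to every vertex of level 1.

The resulting graph is simple and connected, and $d=h(i)$ on $C_i$. Each vertex of $C_i$ has $w_{ij}$ neighbours in $C_j$, so the cells and $\{o\}$ form an equitable partition. The degree on $C_i$ is $D_i=\sum_jw_{ij}+\mathbf 1_{h(i)=1}$. The $C_i\times C_j$ block of $A$ has norm

$$\hat A_{ij}=w_{ij}/\sqrt{D_iD_j},$$

attained on constant vectors. Finally, $\|A\delta_o\|^2\le1/\min_iD_i$.

**Step 3: the weights.** Fix $0<\delta<1$ and a finite $\delta$-dense set $\Gamma\subset(1,R^2)$ containing no integer squares. Let

$$B=(1-\delta)\bigoplus_{\xi\in\Gamma}B_\xi,$$

with index set $\mathcal I$. Give the two indices of each block their levels $k$ and $k+1$. Since $B\ge0$ entrywise and $\|B\|<1$, the vector $z=(I-B)^{-1}\mathbf 1$ is positive.

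Add further indices $c_1,\dots,c_R$ with $h(c_k)=k$. For a large integer $T$ and $i,j\in\mathcal I$, set

$$w_{ij}=\lfloor TB_{ij}z_iz_j\rfloor,\qquad w_{i,c_{h(i)}}=\lfloor Tz_i\rfloor,\qquad w_{i,c_{h(i)-1}}=1\ \text{ if }h(i)\ge2,$$

$$w_{c_k,c_{k+1}}=T^{k+1}\quad(1\le k<R),\qquad w_{c_R,c_R}=T^{R+1}.\tag{6}$$

All other weights are zero, apart from those forced by symmetry. Since $Bz+\mathbf 1=z$, as $T\to\infty$ we have

$$D_i=Tz_i^2+O(1),\qquad D_{c_k}\sim T^{k+1}.$$

Therefore $\hat A_{ij}\to B_{ij}$ on $\mathcal I\times\mathcal I$, and $\hat A_{c_Rc_R}\to1$. All other entries of $\hat A$ tend to zero, as does $\|A\delta_o\|$.

**Step 4: convergence.** For a unit signal $x$, put $y_i=\|x|_{C_i}\|$. Uniformly in $x$,

$$|1-s(x)|\le\langle y_{\mathcal I},By_{\mathcal I}\rangle+y_{c_R}^2+o(1)\le F(g(x))+o(1).\tag{7}$$

To see the second inequality, split the mass of $x$ among the two-cell blocks, the cells $c_k$ and the root. By (5), $F\ge0$ and $F(R^2)=1$, each part contributes at most its mass times $F$ of its own graph spread. Jensen's inequality then gives (7).

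Conversely, let $\xi\in\Gamma$. Take the signal that is constant and positive on each of the two cells of $B_\xi$, with norms $u_0$ and $v_0$, and zero elsewhere. It has

$$g=\xi,\qquad 1-s=(1-\delta)F(\xi)+o(1).$$

Changing its sign on the "$-$" vertices reverses the sign of $1-s$. The convex set $\mathcal D_G$ contains all these points and also $(1,0)$. Moreover, $F$ is 1-Lipschitz by (A1). Letting $T\to\infty$ and then $\delta\to0$, and using (7), proves both convergence statements. This proves Proposition 5 and Theorem 2. ∎

Step 1 shows that a limit profile can have a corner in $(1,R^2)$ only at an integer square. Such corners do occur: any function satisfying (A1) that is affine between consecutive squares is admissible.

## 5. Proof of Theorem 3

### The algorithm

We use the sandwich scheme of [1, 2] with a different subdivision rule.

Two evaluations with slopes of the same sign enclose an arc of $\gamma$ in the triangle formed by the chord and the two supporting lines. Let $\alpha_1<\alpha_2$ be the absolute slopes. Let $\Delta s$ and $\Delta g$ be the absolute increments along the arc. The Hausdorff distance between the chord and the two-segment lower path is bounded by each of the following gaps, whenever it is defined.

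If the two segments have horizontal lengths $u$ and $v$, the largest vertical gap is

$$\frac{uv(\alpha_2-\alpha_1)}{u+v}\le\frac{\Delta s}{4}(\alpha_2-\alpha_1).\tag{8}$$

Exchanging the axes, the largest horizontal gap is at most

$$\frac{\Delta g}{4}\left(\frac1{\alpha_1}-\frac1{\alpha_2}\right).\tag{9}$$

The horizontal gap also equals $uv(\alpha_2-\alpha_1)/(\alpha_1u+\alpha_2v)$. Cauchy–Schwarz gives $(\alpha_1u+\alpha_2v)(u+v)\ge uv(\sqrt{\alpha_1}+\sqrt{\alpha_2})^2$. So this gap is at most

$$\Delta s\,\tanh\!\left(\tfrac14\ln\frac{\alpha_2}{\alpha_1}\right)\le\frac{\Delta s}{4}\ln\frac{\alpha_2}{\alpha_1}.\tag{10}$$

Begin with the seven slopes $0,\pm1,\pm R^2,\pm\infty$. For each sign, treat three ranges separately.

| Absolute slope $\alpha$ | Parameter | Parameter length $\Theta$ | Weight $\mu$ |
|---|---|---|---|
| $[0,1]$ | $\alpha$ | $1$ | $\Delta s$ |
| $[1,R^2]$ | $\ln\alpha$ | $2\ln R$ | $\Delta s$ |
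| $[R^2,\infty]$ | $R^2/\alpha$ | $1$ | $\Delta g/R^2$ |

Slope 0 gives the point $(1,0)$, and $\gamma$ is monotone on each side of it. Hence in each range $\mu$ is additive, with total at most 1. By (8)–(10), a parameter interval $J$ has error at most $\mu(J)|J|/4$. Bisect $J$, at the cost of one evaluation, whenever this quantity exceeds $\varepsilon$.

Put $X=\Theta/(4\varepsilon)$. An interval bisected at depth $j$ has weight greater than $2^j/X$. So at most $\min(2^j,X2^{-j})$ intervals are bisected at that depth. For $X>0$, choose $i\in\mathbb Z$ with $2^i\le\sqrt X<2^{i+1}$. The number of bisections is at most

$$2^{i+1}+X2^{-i}\le3\sqrt X=\tfrac32\sqrt{\Theta/\varepsilon}.$$

Summing over the six ranges proves (a).

### A family of admissible profiles

Put $Y=2\ln R>1$ and $\beta=1/(16Y)$. Let $\psi\in C_c^\infty(0,Y)$ be nonnegative with $|\psi'|,|\psi''|\le1/4$, and set

$$F_\psi(\xi)=\tfrac{15}{16}+\beta\big(\ln\xi+\psi(\ln\xi)\big),\qquad 1\le\xi\le R^2.$$

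Then $0<\xi F_\psi'<1/8$ and $0<-\xi^2F_\psi''\le3/32$, and (A1) follows.

Both $F_\psi-aF_\psi'$ and $F_\psi+bF_\psi'$ are at least $1/2$. Also $ab\max(a,b)\le\frac4{27}(2k+1)^3$, and $(2k+1)^2\le9\xi$ for $k\geq1$. The right side of (1) is therefore at least $3/(16\xi)$, which exceeds $-F_\psi''$. So $F_\psi$ is admissible. Write $F_0$ for the case $\psi=0$.

Fix a small absolute constant $c_1$, and put $m=\lfloor c_1\sqrt{Y/\varepsilon}\rfloor$ and $h=Y/m$. If $c$ is small enough, then $m\ge3$, $h\le1$ and

$$\beta h^2\ge\frac{\varepsilon}{16c_1^2}.\tag{11}$$

### Part (b)

Consider the points $z_j=(1-F_0(e^{jh}),e^{jh})$ for $0\le j<m$. By Proposition 5, some graph has an uncertainty curve passing within $\varepsilon$ of all of them.

For three consecutive points, the horizontal gap between the middle point and the chord is $\beta h\tanh(h/2)\ge\beta h^2/3$. By concavity, it is at least this large for any three of the points. The triangle they form is obtuse at the middle point, and $F_0$ is 1-Lipschitz. Its width is therefore at least $\beta h^2/(3\sqrt2)$. By (11), this exceeds $4\varepsilon$ when $c_1$ is small.

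So no line passes within $2\varepsilon$ of three of the points. An approximating polygonal curve passes within $2\varepsilon$ of all of them, and therefore has at least $m/2$ edges.

### Part (c)

Fix a nonzero, nonnegative $\chi\in C_c^\infty(0,1)$ with $|\chi'|,|\chi''|\le1/4$. For $0\le j<m$, put $\psi_j(y)=h^2\chi(y/h-j)$. These functions have disjoint supports, and each $F_{\psi_j}$ is admissible.

Answer every query with an exact minimizer over $\mathcal K_{F_0}$. Suppose the algorithm stops after fewer than $m$ queries. Then, for some $j$, the sets $\mathcal K_{F_0}$ and $\mathcal K_{F_{\psi_j}}$ coincide near every answer. A local minimum of a linear function on a convex set is global, so all answers are also exact for $\mathcal K_{F_{\psi_j}}$.

By Proposition 5, the same answers are valid $\delta$-accurate answers for two graphs that approximate these two sets and profiles as closely as we wish. By (11), $\max(F_{\psi_j}-F_0)>10\varepsilon$ when $c_1$ is small. Since $F_0$ is 1-Lipschitz, the two uncertainty curves are then more than $2\varepsilon$ apart. The output is wrong for at least one of the graphs. ∎

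## 6. Proof of Theorem 4

For $f=D^{-1/2}x$, we use the standard identities

$$\langle x,Lx\rangle=\sum_{u\sim v}(f(u)-f(v))^2,\qquad \sqrt{\deg v}\,(Lx)(v)=\sum_{w\sim v}(f(v)-f(w)).\tag{12}$$

### Part (a): exact optimality

Suppose $\eta=\gamma$, and let $y(t)=e^{tA}\delta_o$. By Section 3, $Vy$ lies in the span of $y$ and $Ay$ for every $t>0$. These two vectors are independent for all real $t$, because $\delta_o$ and $A\delta_o$ are independent. By analyticity,

$$Vy=\beta(t)\dot y+\mu(t)y$$

with $\beta$ and $\mu$ analytic on $\mathbb R$. Since $V\delta_o=0$, we have $\beta(0)=\mu(0)=0$.

If $d(v)=k\ge1$, then $y_v$ vanishes to order exactly $k$ at $t=0$. Dividing by $y_v$ and letting $t\to0$ gives $k^2=\beta'(0)k$. Only one positive distance can therefore occur, so $R=1$.

Now $\beta\dot y_v=(1-\mu)y_v$ for every $v\ne o$, and $\beta\not\equiv0$. Hence $y_v/y_w$ is constant in $t>0$ for all $v,w\ne o$. Its limit is $\sqrt{\deg w/\deg v}$ as $t\to0$, and $\sqrt{\deg v/\deg w}$ as $t\to\infty$. So $G-o$ is regular.

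Conversely, for such a graph, the plane spanned by $\delta_o$ and $\mathbf 1_{G-o}$ is invariant under $A$ and $V$. It contains every $p_t$ and every $\phi_\kappa$. A positive unit vector in this plane is determined by its graph spread. Since $s(p_t)>0$, we never have $g(p_t)=g_*$. By continuity, $0<g(p_t)<g_*$ for $t>0$. Thus $p_t$ is a multiple of some $\phi_\kappa$ with $\kappa>0$, and is extremal.

### Part (b): the upper bound

Put $H=\ln(2M)>1$. We first show that on every graph

$$s(p_t)\,g(p_t)\le5H^2.\tag{13}$$

Projection onto $\ker L$ gives $\|p_t\|^2\ge e^{-H}$. Also $\frac{d}{dt}\ln\|p_t\|^2=-2s(p_t)$, and $s(p_t)$ is decreasing. Hence

$$s(p_t)\le\theta^2,\qquad\text{where }\theta=\min\{1,\sqrt{H/t}\}.$$

Next we use Davies' method of exponential weights [7]. Let $y(\tau)=e^{\theta d}p_\tau$. Since $d$ changes by at most 1 along an edge,

$$\frac{d}{d\tau}\|y\|^2=-2\|y\|^2+2\sum_{u,v}A_{uv}\cosh\big(\theta(d(u)-d(v))\big)y_uy_v\le2\theta^2\|y\|^2.$$

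Under the probability measure $p_t^2/\|p_t\|^2$, it follows that $\mathbb E\,e^{2\theta d}\le e^{3H}$. So $\mathbb P(2\theta d\ge3H+r)\le e^{-r}$ for $r\ge0$. Integrating this tail bound gives $4\theta^2g(p_t)\le9H^2+6H+2\le17H^2$, which proves (13).

Now suppose a unit signal $y$ beats $p_t$ by a factor $K\ge2$ in both spreads. Write $g=g(y)$. The mass of $y$ off the root is at most $\min(1,g)$, so

$$\tfrac12\le\langle y,Ay\rangle\le3\sqrt g.$$

Thus $\sqrt g\ge1/6$. Put $r_0=7M^{1/3}\sqrt g>1$. If $R\le r_0$, then $K\le R^2/g\le49M^{2/3}$, as required.

Otherwise let $r=\lceil r_0\rceil\le R$ and $f=D^{-1/2}y$. At least half the mass of $y$ lies within distance $\sqrt{2g}$ of $o$. Some vertex $v$ in that ball therefore has $f(v)^2\ge1/(4M)$.

Along a geodesic $o,w_1,\dots,w_r$, we have $\sum_jj^2f(w_j)^2\le g$. So one of its vertices $w$ has

$$f(w)^2\le3g/r^3\le1/(16M).$$

The vertices $v$ and $w$ are joined by a path of length at most $3r_0$. By (12) and Cauchy–Schwarz, $s(y)\ge1/(48Mr_0)$. Consequently

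$$s(y)g(y)\ge\frac{\sqrt g}{336\,M^{4/3}}\ge cM^{-4/3}.$$

Together with (13), this gives $K^2\le CH^2M^{4/3}$.

### Part (c): the counterexamples

Let $\ell$ be a large power of 4. Take a path $v_0,v_1,\dots,v_\ell$ with root $o=v_1$. At $v_0$, attach one of the following:

1. $\ell^3$ leaves;
2. $\ell^{3/2}$ new vertices forming a clique with $v_0$;
3. a complete binary tree rooted at $v_0$, of depth $J$ with $2^J=\ell^3$.

In all three cases $M\asymp\ell^3$. In case 2, $N\asymp\ell^{3/2}$. From $g_*=\sum_v\deg(v)d(v)^2/(2M)$, we get $g_*=O(1)$ in cases 1 and 2, and $g_*=O(\ln^2\ell)$ in case 3.

The signal $\phi_0$ has spreads $(0,g_*)$, and $\gamma\le g_*$ on $[0,1]$. So all the claims follow once we prove

$$g(p_t)\ge c\ell^2\qquad\text{at }t=\ell^2.\tag{14}$$

*The norm of $p_t$ is small.* Let $z$ be any unit vector, and put $x=e^{-tL}z$ and $f=D^{-1/2}x$. The spectral theorem gives

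$$\|x\|\le1,\qquad \langle x,Lx\rangle\le\ell^{-2},\qquad \|Lx\|\le\ell^{-2}.$$

By (12), some increment of $f$ along the path has absolute value at most $\ell^{-3/2}$. The absolute second differences along the path sum to at most $\sqrt{2\ell}\,\|Lx\|$. Hence

$$|f(v_1)-f(v_0)|\le3\ell^{-3/2}.\tag{15}$$

In cases 1 and 2, the vertex $v_0$ has $n\ge\ell$ new neighbours, each of degree $\ell^3/n$. The triangle inequality in $\mathbb R^n$ over these neighbours gives

$$\sqrt n\,|f(v_0)|\le\sqrt{n/\ell^3}+\ell^{-1}.$$

So $|f(v_0)|\le2\ell^{-3/2}$.

In case 3, let $\bar f_i$ be the mean of $f$ at depth $i$ of the binary tree. Sum the second identity of (12) over the tree vertices of depth at most $i<J$. With (15), this gives

$$2^{i+1}|\bar f_i-\bar f_{i+1}|\le3\ell^{-3/2}+\sqrt{3\cdot2^{i+1}}\,\ell^{-2}.$$

Also $|\bar f_J|\le2^{-J/2}=\ell^{-3/2}$. Summing over $i$ gives $|f(v_0)|\le C\ell^{-3/2}$.

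In every case, $|\langle p_t,z\rangle|=\sqrt2\,|f(v_1)|\le C\ell^{-3/2}$. Since $z$ was arbitrary,

$$\|p_t\|\le C\ell^{-3/2}.\tag{16}$$

*Enough of $p_t$ lies far along the path.* Define $\omega(v_j)=\sin(\pi j/\ell)/\sin(\pi/\ell)$, and $\omega=0$ off the path. Entrywise,

$$L\omega\le(1-\cos(\pi/\ell))\,\omega\le5\ell^{-2}\omega.$$

Since $p_\tau\ge0$, we have $\frac{d}{d\tau}\langle p_\tau,\omega\rangle\ge-5\ell^{-2}\langle p_\tau,\omega\rangle$. As $\omega(o)=1$, this gives $\langle p_t,\omega\rangle\ge e^{-5}$.

For $j\ge2$, we have $\omega(v_j)\le j\le2d(v_j)$. By Cauchy–Schwarz,

$$e^{-5}\le p_t(o)+2\sqrt\ell\,\langle p_t,Vp_t\rangle^{1/2}.$$

By (16), $p_t(o)\to0$ as $\ell\to\infty$. So $\langle p_t,Vp_t\rangle\ge c/\ell$ for large $\ell$. Dividing by $\|p_t\|^2$ and using (16) proves (14).

### Part (d): failure at every fixed spectral spread

Use Step 2 of Section 4 with the indices $c_1,\dots,c_R$ and the weights (6). Add one more index $c'$ of level 1, whose only nonzero weight is $w_{c'c'}=T'$.

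The constant signal on $C_{c'}$ has spreads $(1/(T'+1),1)$. So $\gamma\le1$ on $[\delta,1]$ for large $T'$.

The signals that are constant on each cell form an $A$-invariant space containing $\delta_o$. Use the basis consisting of $\delta_o$ and the normalized cell indicators. As $T'\to\infty$, the matrix of $A$ tends to $A_T\oplus(1)$, where $A_T$ is an irreducible nonnegative matrix on $o,c_1,\dots,c_R$. As in Step 3, $A_T$ tends to the coordinate projection $\Pi$ onto $c_R$ as $T\to\infty$.

Fix $T$ with $\|A_T-\Pi\|<\delta/2$. Every unit vector $y$ on these coordinates satisfies

$$g(y)\ge R^2\langle y,\Pi y\rangle\ge R^2\big(\langle y,A_Ty\rangle-\delta/2\big).$$

By Perron–Frobenius, the Rayleigh quotient of $e^{tA_T}\delta_o$ tends to $\lambda_{\max}(A_T)>1-\delta/2$. Fix a time $t_0$ at which it exceeds $1-\delta$.

As $T'\to\infty$, the normalized heat kernels converge uniformly on $[0,t_0]$. For large $T'$ we therefore have $s(p_{t_0})<\delta$, and $g(p_t)\ge R^2(1-s(p_t)-\delta)$ for all $t\le t_0$. This is the claimed bound on $\eta$. ∎
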